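# Ferromagnetic ground states of the Hubbard model on perturbed complete graphs and expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hubbard model on a complete graph with $f$ sites and $N=f+1$ electrons is a saturated ferromagnet for every $U>0$. We extend this result to hopping matrices of rank one plus an arbitrary perturbation of relatively small norm, and obtain the lowest energy for every total spin with a controlled error. This gives the asymptotically exact critical repulsion. On random graphs and regular expanders of edge density $p$ it is $U_c\sim tf\,(1-p+\sqrt{1-p^2})$, and below it we find the magnetization curve. Removing one bond from the complete graph raises $U_c$ from zero to about $2t\sqrt f$. For $N=f+k$ with fixed $k\ge2$, the ground states on random graphs and expanders have vanishing spin per site.

---

A basic question about itinerant ferromagnetism is how much repulsion it requires. The classical theorems answer it at two extremes. Nagaoka's theorem [1,2] holds on a very large class of graphs, but takes $U=\infty$. Flat-band ferromagnetism [3,4] holds for every $U>0$, but needs an exactly degenerate one-electron spectrum. The complete graph with one electron above half filling belongs to both classes. The purpose of this paper is to locate the boundary of the ferromagnetic phase on a wide family of graphs that contains it.

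Salerno [5] conjectured that the ground state on the complete graph has spin $(f-1)/2$ for $N=f+1$, and is degenerate with respect to the spin for $N>f+1$. Pieri [6] proved the first statement. Mielke and Tasaki [7] showed that it follows from earlier theorems, and that it holds for rank one hopping with arbitrary nonzero amplitudes. For exactly degenerate spectra, Mielke [8] proved that stability against one spin flip implies global stability. For nearly flat bands on decorated lattices, Tasaki proved stability against one spin flip under general perturbations [9], and global stability for special hoppings [10]. The dependence of Nagaoka's threshold on connectivity has been studied on finite arrays [11]. To our knowledge, the threshold has not been determined for general perturbations of the complete graph, for random graphs or for expanders.

Here we determine it by treating all spin sectors together. We eliminate the perturbation with the unitary transformation familiar from the strong coupling expansion [12], while keeping the rank one part exactly. The main point is that all errors are proportional to the number of reversed spins, so that a single spin flip can be resolved.

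The model is
$$H=-\sum_{\sigma}\sum_{i,j=1}^f t_{ij}\,c^\dagger_{i\sigma}c_{j\sigma}+U\sum_{i=1}^f n_{i\uparrow}n_{i\downarrow},\qquad U>0,\tag{1}$$
with a real symmetric hopping matrix, which we write as
$$t_{ij}=t_0\delta_{ij}+\lambda\varphi_i\varphi_j+W_{ij},\qquad \lambda>0,\quad W\varphi=0.\tag{2}$$
Here $\varphi$ is a positive unit vector, with $\gamma^{-1}\le f\varphi_i^2\le\gamma$ for all $i$. The complete graph has $\lambda=tf$, $\gamma=1$ and $W=0$. We set
$$w=\|W\|,\qquad \kappa=\frac{\lambda U}{\lambda+U},\qquad \delta=\frac w\kappa\sqrt{\frac\lambda\kappa}.\tag{3}$$

Let $P_{ij}$ project on the singlet of two singly occupied sites, and put
$$X=4\sum_{i<j}W_{ij}^2P_{ij}.\tag{4}$$
Let $x_n$ be the largest eigenvalue of $X$ among states of $f$ singly occupied sites with total spin $f/2-n$. Let $\ell$ be the largest eigenvalue of the graph Laplacian $\mathcal L$ with weights $W_{ij}^2$. Its diagonal entries are at most $w^2$, so $\ell\le2w^2$. Finally, let
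$$\varepsilon(\rho)=\tfrac12\Big(U+\lambda-\sqrt{(U+\lambda)^2-4\lambda U\rho}\Big).\tag{5}$$
Since $\varepsilon=\kappa\rho/(1-\varepsilon/(U+\lambda))$, we have $\kappa\rho\le\varepsilon(\rho)\le2\kappa\rho$.

For $N=f+1$, let $E_n$ be the lowest energy with total spin $S=(f-1)/2-n$.

*Theorem:* For every $g\ge1$ there are $\delta_0,c>0$, depending only on $g$, with the following property. Suppose that $\gamma\le g$, $2f\ell\le g\kappa U$ and $\delta\le\delta_0$. Then the level $E_0$ of maximal spin is a single multiplet, and for every $1\le n\le(f-1)/2$, with $\rho=n/f$,
$$\gamma^{-6}\varepsilon(\rho)-\frac{x_n}U-c\,\delta\kappa\rho\ \le\ E_n-E_0\ \le\ \gamma^{6}\varepsilon(\rho)-\frac{x_n}U+c\,\delta\kappa\rho.\tag{6}$$

For $W=0$ we have $\delta=x_n=0$, and (6) gives the ferromagnetism of refs. [5–7] for every $f$ and every $U>0$. The new content is the case $W\ne0$.

Let $U_c$ be the infimum of the values of $U$ for which $E_n>E_0$ for all $n\ge1$. We shall see that $E_n-E_0$ is nondecreasing in $U$, so the ground state is the saturated multiplet for all $U>U_c$.

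*Corollary 1:* Let $\ell>0$, and let
$$U_*=\frac{f\ell+\sqrt{f^2\ell^2+2f\ell\lambda^2}}{\lambda}\tag{7}$$
be the solution of $\kappa U=2f\ell$. Let $\delta_*$ be the value of $\delta$ at $U_*$. If $\delta_*+\gamma-1$ is smaller than an absolute constant, then $U_c=U_*\,[1+O(\delta_*+\gamma-1)]$.

In the next two statements $t_{ij}$ is $t>0$ times the adjacency matrix of a graph.

*Corollary 2:* Remove from the complete graph the bonds of a nonempty graph with maximal degree $r=o(f)$ and largest Laplacian eigenvalue $\bar\ell$. Then $U_c=t\sqrt{2f\bar\ell}\,[1+O((r/f)^{1/4})]$. For a single removed bond, $U_c\sim2t\sqrt f$.

*Corollary 3:* Consider graphs with $f\to\infty$ and mean degree $d$, where $d/f\to p\in[0,1)$. Suppose that all adjacency eigenvalues except the largest are $o(d)$ in absolute value. Suppose also that the graphs are regular, or that $p>0$ and all degrees are $d(1+o(1))$. Then
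$$\frac{U_c}{tf}\to u_c=1-p+\sqrt{1-p^2}.\tag{8}$$
If $U=utf$ with fixed $0<u<u_c$, every ground state spin satisfies $2S/f\to m$, where $m$ is the unique solution in $(0,1)$ of
$$u^2=2(1-p)\,m\sqrt{u^2+p^2+2pum}.\tag{9}$$

The random graph $G(f,p)$ with fixed $0<p<1$ satisfies these hypotheses with probability tending to one. Its degrees concentrate by the Chernoff bound, and all its eigenvalues except the largest are $O(\sqrt f)$ [13]. Taking $p=1/2$, almost every graph has $U_c\sim\frac{1+\sqrt3}2\,tf$. For sparse regular expanders ($p=0$) we get $U_c\sim2tf$ and $m=u/2$.

We now prove the theorem. We write $x\lesssim y$ when $x/y$ is bounded by a constant depending only on $g$, and $\langle O\rangle$ for $\langle\psi,O\psi\rangle$.

The transformation $c_{i\sigma}\to c^\dagger_{i\sigma}$ preserves the total spin and maps $N=f+k$ to $f-k$ electrons. Up to a constant, it turns $H$ into
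$$\tilde H=H_K+K,\qquad H_K=\lambda\sum_\sigma C_\sigma^\dagger C_\sigma+UD,\qquad K=\sum_{ij\sigma}W_{ij}c^\dagger_{i\sigma}c_{j\sigma}-\operatorname{tr}W.\tag{10}$$
Here $C_\sigma=\sum_i\varphi_ic_{i\sigma}$, and $D$ counts the doubly occupied sites. The number of empty sites is $V=D+k$. Until further notice $k=1$.

A fully polarized state with empty orbital $v$ has energy $\lambda-\lambda|\langle\varphi,v\rangle|^2-\langle v,Wv\rangle$. If $w<\lambda$, which follows from $\delta<1$, the minimum is zero and is attained only at $v=\varphi$. Thus $E_0=0$ is a single multiplet. For any hopping $E_0$ is independent of $U$, so $E_n-E_0$ is nondecreasing in $U$.

Let $\mathcal H_n$ be the space of highest weight vectors of $SU(2)$ with $f-1$ electrons, $n$ of them with spin down. Their spin satisfies $2S+1=f-2n$, and $E_n$ is the minimum of $\tilde H$ on $\mathcal H_n$.

Identify $\sigma=\uparrow,\downarrow$ with $\pm1$, and split $c_{i\sigma}=a_{i\sigma}+b_{i\sigma}$, where
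$$a_{i\sigma}=c_{i\sigma}(1-n_{i,-\sigma}),\qquad b_{i\sigma}=c_{i\sigma}n_{i,-\sigma}=\sigma a^\dagger_{i,-\sigma}\Delta_i,\qquad\Delta_i=c_{i\downarrow}c_{i\uparrow}.$$
Correspondingly $C_\sigma=A_\sigma+B_\sigma$. We abbreviate $\|A\psi\|^2=\sum_\sigma\|A_\sigma\psi\|^2$, and similarly for $B$, $C$ and $A^\dagger$. Note that $\|B\psi\|^2\le2\langle D\rangle$.

For a real symmetric matrix $M$, put $R_M=\sum_{i\ne j,\sigma}M_{ij}b^\dagger_{i\sigma}a_{j\sigma}$. All the operators $a$ and $b^\dagger$ anticommute with one another, also on the same site. Hence
$$[a_{i\sigma},R_M]=[b^\dagger_{i\sigma},R_M]=0.\tag{11}$$
With $R=R_W$ we have $K=K_0+R+R^\dagger$, where $K_0$ conserves $D$ and $R$ raises it by one.

We shall use the following elementary bounds for vectors $v_i$ and numbers $u_i$:
$$\sum_i\Big\|\sum_jM_{ij}v_j\Big\|^2\le\|M\|^2\sum_j\|v_j\|^2,\qquad \Big\|\sum_iu_ia_{i\sigma}\Big\|^2,\ \Big\|\sum_iu_ib_{i\sigma}\Big\|^2\le\sum_i|u_i|^2.\tag{12}$$
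The last two follow from the anticommutators. If the $v_i$ have given values of $V$ and $D$, then also
$$\Big\|\sum_ia_{i\sigma}v_i\Big\|^2\le(V+1)\sum_i\|v_i\|^2,\qquad\Big\|\sum_ib^\dagger_{i\sigma}v_i\Big\|^2\le(D+1)\sum_i\|v_i\|^2.\tag{13}$$
These follow by duality from $\sum_ia_{i\sigma}a^\dagger_{i\sigma}=V$ and $\sum_ib^\dagger_{i\sigma}b_{i\sigma}=D$.

Let us collect the properties of $X$. On $f$ singly occupied sites,
$$X=2\sum_{ij}\mathcal L_{ij}S_i^-S_j^+-2\sum_{i\ne j}W_{ij}^2n_{i\downarrow}n_{j\downarrow}.\tag{14}$$
Therefore $x_n\le2\ell n$ and $x_1=2\ell$.

Moreover, $0\le X\le x_n$ on $\mathcal H_n$. To see this, fix the positions of the empty and doubly occupied sites, and replace these $2D+1$ sites by one up spin and $D$ singlets. The result has spin $f/2-n$, and only nonnegative terms are added to $\langle X\rangle$.

Let $X_i$ be the sum of the terms of (4) that contain the site $i$. Since $\|X_i\|\le4\mathcal L_{ii}\le4\ell$ and $\sum_iX_i=2X$,
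$$[X,a_{i\sigma}]=-a_{i\sigma}X_i,\qquad\sum_i\|X_i\psi\|^2\le8\ell\langle X\rangle.\tag{15}$$
Similarly $[X,b^\dagger_{i\sigma}a_{j\sigma}]=-b^\dagger_{i\sigma}a_{j\sigma}X_{ij}$, where $0\le X_{ij}\le X_i+X_j$ collects the terms containing $i$ or $j$. Applying both bounds (13), we find for $\psi\in\mathcal H_n$ with a given value of $D$
$$\|[X,R_M]\psi\|^2\lesssim(D+2)^2\,\ell^2n\,\Big(\max_i\sum_{j\ne i}M_{ij}^2\Big)\|\psi\|^2.\tag{16}$$

The first lemma deals with the rank one part.

*Lemma 1:* On $\mathcal H_n$ we have $H_K\ge\gamma^{-4}\varepsilon(\rho)$. There is a unit vector in $\mathcal H_n$ with $\langle H_K\rangle\le\gamma^6\varepsilon(\rho)$ and $x_n-\langle X\rangle\lesssim\ell\sqrt\rho$.

*Proof.* Write $\mu=\varepsilon(\rho)$. From (5), $0<\mu<U$ and
$$\frac\rho\mu=\frac1\lambda+\frac{1-\rho}{U-\mu}.\tag{17}$$

Call $(\alpha,\beta)$ a doublet if $S^z\alpha=(S-\frac12)\alpha$, $S^+\alpha=\beta$ and $S^+\beta=0$. Then $\|\beta\|^2\le(2S+1)\|\alpha\|^2$, with equality if $\alpha$ has spin $S+\frac12$. If at most $N_1$ sites are singly occupied, expanding the square gives
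$$\begin{aligned}\sum_i\|a_{i\downarrow}\alpha+a_{i\uparrow}\beta\|^2&\le\Big(\frac{N_1}2-S+\frac12\Big)\|\alpha\|^2+\Big(\frac{N_1}2+S+\frac52\Big)\|\beta\|^2\\&\le\Big(\frac{N_1}2+S+\frac32\Big)\big(\|\alpha\|^2+\|\beta\|^2\big).\end{aligned}\tag{18}$$
Equality holds if exactly $N_1$ sites are singly occupied and $\alpha$ has spin $S+\frac12$.

A bar will denote operators built with $\varphi_i=f^{-1/2}$. Let $\psi\in\mathcal H_n$ have $D=0$. Apply (18) with $N_1=f$ to the doublet $(\alpha,\beta)=(\bar A^\dagger_\downarrow\psi,\bar A^\dagger_\uparrow\psi)$. Since $\|\bar A^\dagger\psi\|^2=\langle\psi,\bar A_\downarrow\alpha+\bar A_\uparrow\beta\rangle$, the Schwarz inequality gives $\|\bar A^\dagger\psi\|^2\le\frac{f-n+1}f\|\psi\|^2$. Also $\sum_\sigma\{\bar A_\sigma,\bar A_\sigma^\dagger\}=\frac{f+1}f$ on these states, so
$$\|\bar A\psi\|^2\ge\rho\|\psi\|^2\qquad(D=0).\tag{19}$$

The operator $\Gamma=\prod_i(\sqrt f\varphi_i)^{1-n_{i\uparrow}-n_{i\downarrow}}$ commutes with $D$, $X$ and the spin. It satisfies $A_\sigma=\Gamma\bar A_\sigma\Gamma^{-1}$, $C_\sigma=\Gamma\bar C_\sigma\Gamma^{-1}$ and $\gamma^{-D-V}\le\Gamma^2\le\gamma^{D+V}$. Hence (19) gives $\|A\psi\|^2\ge\gamma^{-3}\rho\|\psi\|^2$ for $D=0$.

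Now let $\psi\in\mathcal H_n$ be arbitrary. We have
$$\sum_\sigma\langle A_\sigma\psi,B_\sigma\psi\rangle=\sum_i\varphi_i\langle a_{i\downarrow}A_\uparrow\psi-a_{i\uparrow}A_\downarrow\psi,\Delta_i\psi\rangle.$$
By (18) for the doublet $(A_\uparrow\psi,-A_\downarrow\psi)$ with $N_1=f-2$, this has modulus at most $\|A\psi\|\sqrt{\gamma(1-\rho)\langle D\rangle}$. As $A=C-B$, it follows that
$$\|A\psi\|\le\|C\psi\|+\sqrt{\gamma(1-\rho)\langle D\rangle}.$$
The Schwarz inequality and (17) now give $\|A\psi\|^2\le\gamma\frac\rho\mu\langle H_K-\mu D\rangle$, that is,
$$H_K\ge\mu D+\frac\mu{\gamma\rho}\sum_\sigma A_\sigma^\dagger A_\sigma\quad\text{on }\mathcal H_n.$$
The right side conserves $D$. It is at least $\mu$ for $D\ge1$, and at least $\gamma^{-4}\mu$ for $D=0$. This proves the lower bound.

For the trial state, take a unit highest weight vector $\beta$ of $f$ singly occupied sites, with spin $S+\frac12$ and $X\beta=x_n\beta$. Put
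$$\alpha=\frac{S^-\beta}{2S+1},\qquad\omega_0=\bar A_\downarrow\alpha+\bar A_\uparrow\beta\in\mathcal H_n.$$
Equality in (18) gives $\|\omega_0\|^2=\frac{f-n+1}f(\|\alpha\|^2+\|\beta\|^2)\ge\frac12$. Since $\|\omega_0\|^2=\langle\bar A^\dagger_\downarrow\omega_0,\alpha\rangle+\langle\bar A^\dagger_\uparrow\omega_0,\beta\rangle$, we get $\|\bar A^\dagger\omega_0\|^2\ge\frac{f-n+1}f\|\omega_0\|^2$. Thus $\omega_0$ gives equality in (19).

Let $\xi_\sigma=\bar A_\sigma\omega_0$. Then $\bar A_\tau\xi_\sigma=0$ and $\xi_\downarrow=-S^+\xi_\uparrow$. The vector $\xi_\uparrow=\bar A_\uparrow\bar A_\downarrow\alpha$ has spin $S+\frac12$, because $\bar A_\uparrow\bar A_\downarrow$ commutes with the spin. Let $\bar R=\sum_\sigma\bar B_\sigma^\dagger\bar A_\sigma$, which is $R_M$ for $M_{ij}=1/f$. Then
$$\bar B_\uparrow\bar R\omega_0=\frac{n\xi_\uparrow-S^-\xi_\downarrow}f=(1-\rho)\xi_\uparrow,\qquad\bar B_\downarrow\bar R\omega_0=\frac{(f-1-n)\xi_\downarrow-S^+\xi_\uparrow}f=(1-\rho)\xi_\downarrow.$$
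In particular $\|\bar R\omega_0\|^2=\rho(1-\rho)\|\omega_0\|^2$. By (11), $\bar A_\sigma\bar R\omega_0=0$.

Set $\omega=\omega_0-z\bar R\omega_0$ with $z=\mu/(\rho(U-\mu))$. By (17), $z\le2$ and $\bar C_\sigma\omega=\mu\xi_\sigma/(\rho\lambda)$. Therefore
$$\langle\omega,(\bar H_K-\mu)\omega\rangle=\Big[\frac{\mu^2}\rho\Big(\frac1\lambda+\frac{1-\rho}{U-\mu}\Big)-\mu\Big]\|\omega_0\|^2=0.$$
Equation (15) gives $\|(X-x_n)\omega_0\|\lesssim\ell\sqrt\rho$. By (16) and $\|\bar R\|\le2$, the same bound holds for $\omega$. Both $\omega$ and $\bar C_\sigma\omega$ have $D+V\le3$, so $\Gamma\omega/\|\Gamma\omega\|$ has the required properties. ∎

The second lemma controls the perturbation. Put
$$q(\psi)=\langle D\rangle+\|C\psi\|^2+\rho\|\psi\|^2.$$

*Lemma 2:* For $\psi\in\mathcal H_n$ with $n\ge1$,
$$|\langle K_0\rangle|\lesssim wq,\qquad|\langle[R^\dagger,R]-X\rangle|\lesssim w^2q,\qquad\|[C_\sigma,R]\psi\|^2+\|[C_\sigma,R^\dagger]\psi\|^2\lesssim w^2q.$$

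*Proof.* Replacing $C\psi$ by $A\psi$ changes $q$ by a bounded factor, and makes $q$ additive over the eigenspaces of $D$. By (11), each operator in the statement changes $D$ by a fixed amount. We may therefore take $\psi$ to be a unit vector with a given value of $D$.

Let $W^\circ$ be the off-diagonal part of $W$, so that $\|W^\circ\|\le2w$. Put $\hat a_{i\sigma}=\sum_jW^\circ_{ij}a_{j\sigma}$ and $\hat b_{i\sigma}=\sum_jW^\circ_{ij}b_{j\sigma}$. These have norm at most $w$ by (12). The on-site anticommutators $G^i_{\sigma\tau}=\{b_{i\sigma},b^\dagger_{i\tau}\}$ are
$$G^i_{\uparrow\uparrow}=n_{i\downarrow},\qquad G^i_{\downarrow\downarrow}=n_{i\uparrow},\qquad G^i_{\uparrow\downarrow}=-S_i^-,\qquad G^i_{\downarrow\uparrow}=-S_i^+.$$
Using $\{b_{i\sigma},a_{i\tau}\}=\sigma\delta_{\tau,-\sigma}\Delta_i$ and (11), we obtain
$$\begin{aligned}
K_0&=-\sum_{ij}W_{ij}a_{j\uparrow}a^\dagger_{i\uparrow}-\sum_{i\ne j}W_{ij}a_{j\downarrow}a^\dagger_{i\downarrow}+\sum_{ij\sigma}W_{ij}b^\dagger_{i\sigma}b_{j\sigma}-\sum_iW_{ii}n_{i\uparrow}n_{i\downarrow},\\
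[C_\sigma,R]&=\sum_i\varphi_i\Big(\sum_\tau G^i_{\sigma\tau}\hat a_{i\tau}-\sigma\hat b^\dagger_{i,-\sigma}\Delta_i\Big),\\
[C_\sigma,R^\dagger]&=\sum_i\varphi_i\Big(\sum_\tau\{a_{i\sigma},a^\dagger_{i\tau}\}\hat b_{i\tau}+\sigma\hat a^\dagger_{i,-\sigma}\Delta_i\Big),\\
[R^\dagger,R]&=\sum_{i\sigma\tau}\Big(\hat a^\dagger_{i\sigma}G^i_{\sigma\tau}\hat a_{i\tau}-\hat b^\dagger_{i\tau}\{a^\dagger_{i\sigma},a_{i\tau}\}\hat b_{i\sigma}\Big)+\sum_{i\tau}\tau\Big(\Delta_i^\dagger\hat a_{i\tau}\hat b_{i,-\tau}-\hat a^\dagger_{i\tau}\hat b^\dagger_{i,-\tau}\Delta_i\Big).
\end{aligned}$$

We have $\sum_i\|\Delta_i\psi\|^2=D$ and $\sum_i\|\hat b_{i\tau}\psi\|^2\le4w^2D$. So the terms containing $b$, $\hat b$, $\Delta$ or $n_{i\uparrow}n_{i\downarrow}$ obey the claimed bounds with $D$ in place of $q$. For the very last term, first reorder it using $\{\hat a^\dagger_{i\tau},\hat b^\dagger_{i,-\tau}\}=-\tau\sum_{j\ne i}W_{ij}^2\Delta_j^\dagger$, and note that the matrix $(W_{ij}^2)$ has row sums at most $w^2$. The part of $G^i$ that acts on a doubly occupied site $i$ likewise contributes $O(w^2D)$ to $\langle[R^\dagger,R]\rangle$.

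What remains of $[R^\dagger,R]$ is $\sum_iF_i^\dagger F_i$, where
$$F_i=\sum_{j\ne i}W_{ij}s_{ij},\qquad s_{ij}=a_{i\downarrow}a_{j\uparrow}-a_{i\uparrow}a_{j\downarrow},\qquad s_{ij}^\dagger s_{ij}=2P_{ij}.$$
The terms $s_{ij}^\dagger s_{ij}$ add up to $X$. Call $T$ the sum of the terms $s^\dagger_{ij'}s_{ij}$ with $j\ne j'$.

Let $e_j$ and $\nu_i$ project on an empty and on a singly occupied site. Put $u_i=\hat a^\dagger_{i\uparrow}\psi$ and $v_i=\hat a^\dagger_{i\downarrow}\psi$. Anticommuting the operators at $j$ and $j'$ gives
$$\langle T\rangle=\sum_{i\ne j}W_{ij}^2\langle\nu_ie_j\rangle-\sum_i\Big(\|a_{i\downarrow}u_i\|^2+\|a_{i\uparrow}v_i\|^2-2\operatorname{Re}\langle v_i,S_i^-u_i\rangle\Big).\tag{20}$$
What remains of $[C_\sigma,R]\psi$ is
$$\sum_{j\tau}a_{j\tau}\zeta_{j\tau},\qquad\zeta_{j\tau}=\sum_iW^\circ_{ji}\varphi_iG^i_{\sigma\tau}\psi.\tag{21}$$
By (12) and (13), the first two terms of $\langle K_0\rangle$ are $O(wV)$, (20) is $O(w^2V)$, and (21) has squared norm $O(w^2(V+1))$. Since $V=D+1$, this proves the lemma for $D\ge1$.

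Now let $D=0$. Put $\chi_i=a^\dagger_{i\uparrow}\psi$, $\chi=A_\uparrow^\dagger\psi=\sum_i\varphi_i\chi_i$ and $\eta_i=\chi_i-\varphi_i\chi$. Since $\{A_\uparrow,A_\uparrow^\dagger\}=1-\sum_i\varphi_i^2n_{i\downarrow}$,
$$\sum_i\|\eta_i\|^2=1-\|\chi\|^2\le\|A_\uparrow\psi\|^2+\gamma\rho\lesssim q.\tag{22}$$

For any real matrix $M$ with zero diagonal, let $\Lambda_i=\sum_jM_{ij}\varphi_jS_j^-$. This operator commutes with $n_{i\downarrow}$, and $\Lambda_i^\dagger\Lambda_i\le\Lambda_i\Lambda_i^\dagger+\gamma\|M\|^2/f$. So for any vector $\theta$ with $n$ down electrons and norm at most one, (12) gives
$$\sum_i\|n_{i\downarrow}\Lambda_i\theta\|^2\le\sum_i\|\Lambda_i^\dagger\theta\|^2+\gamma\|M\|^2\rho\le2\gamma\|M\|^2\rho.\tag{23}$$

We claim that for every real matrix $M$,
$$\Phi(M)=\sum_{i\ne j}M_{ij}\langle a^\dagger_{i\downarrow}\psi,a^\dagger_{j\downarrow}\psi\rangle\quad\text{satisfies}\quad|\Phi(M)|\lesssim\|M\|q.\tag{24}$$
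To prove it, substitute $a^\dagger_{i\downarrow}\psi=S_i^-(\varphi_i\chi+\eta_i)$.

- The $\eta\eta$ term is bounded by (12) and (22).
- In the $\chi\chi$ term use $\langle S_i^-\chi,S_j^-\chi\rangle=\langle S_j^+\chi,S_i^+\chi\rangle$ for $i\ne j$, together with $\sum_i\varphi_i^2\|S_i^+\chi\|^2\le\gamma\rho$.
- The two mixed terms have the form $\sum_i\langle S_i^-\eta_i,n_{i\downarrow}\Lambda_i\chi\rangle$, and are bounded by (22) and (23).

The same substitution, with (22) and (23), gives
$$\sum_i\|n_{i\downarrow}v_i\|^2\lesssim w^2q.\tag{25}$$

Because $W\varphi=0$, we have $\langle K_0\rangle=-\sum_{ij}W_{ij}\langle\eta_j,\eta_i\rangle-\Phi(W)$. This is $O(wq)$.

In (20), we now have $\|a_{i\uparrow}v_i\|^2=\|v_i\|^2-\|n_{i\downarrow}v_i\|^2$. The diagonal part of $\sum_i\|v_i\|^2$ cancels the first sum, leaving
$$\langle T\rangle=-\Phi(W^\circ W^\circ)+\sum_i\Big(\|n_{i\downarrow}v_i\|^2-\|n_{i\downarrow}u_i\|^2+2\operatorname{Re}\langle v_i,S_i^-u_i\rangle\Big).$$
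Write $u_i=\tilde u_i-W_{ii}\chi_i$, where $\tilde u_i=\sum_jW_{ij}\eta_j$ satisfies $\sum_i\|\tilde u_i\|^2\lesssim w^2q$. Then $n_{i\downarrow}u_i=n_{i\downarrow}\tilde u_i$, and
$$\sum_i\langle v_i,S_i^-u_i\rangle=\sum_i\langle n_{i\downarrow}v_i,S_i^-\tilde u_i\rangle-\Phi(W^\circ(W-W^\circ)).$$
By (24) and (25), $|\langle T\rangle|\lesssim w^2q$.

Finally, for (21) it suffices by (13) to show that $\sum_j\|n_{j\tau}\zeta_{j\tau}\|^2\lesssim w^2\rho$. For $G^i=n_{i\downarrow}$ or $-S_i^+$, this follows from (12). The other two cases have $\tau=\downarrow$. For $G^i=-S_i^-$ it is (23). For $G^i=n_{i\uparrow}$, the relations $n_{j\downarrow}n_{j\uparrow}\psi=0$ and $W\varphi=0$ give
$$n_{j\downarrow}\zeta_{j\downarrow}=-n_{j\downarrow}\sum_iW_{ji}\varphi_i(1-n_{i\uparrow})\psi.$$
Now (12) applies, since $\sum_i\varphi_i^2(1-n_{i\uparrow})\le\gamma(n+1)/f\le2\gamma\rho$. ∎

*Proof of the theorem.* The operator $Y=(R-R^\dagger)/U$ is anti-Hermitian and preserves $\mathcal H_n$. For a unit vector $\psi\in\mathcal H_n$, let $\langle\cdot\rangle_s$ denote the expectation in $\psi(s)=e^{-sY}\psi$. Put $q_*=\max_{|s|\le1}q(\psi(s))$ and $h(s)=U\langle D\rangle_s$. Then
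$$h'(s)=-\langle R+R^\dagger\rangle_s,\qquad h''(s)=\frac2U\langle[R^\dagger,R]\rangle_s.$$

By Lemma 2 and $x_n\le g\kappa U\rho\le gU^2\rho$, we have $|h''|/U\lesssim\rho+\delta^2q_*$ on $[-1,1]$. Apply Taylor's formula to $h(s)+h(-s)$, and use $h(-s)\ge0$. This gives
$$\langle D\rangle_s\lesssim\langle D\rangle_0+\rho+\delta^2q_*.$$
Integrating the derivative of $e^{sY}C_\sigma e^{-sY}\psi$ and using Lemma 2 gives
$$\big|\,\|C\psi(s)\|-\|C\psi\|\,\big|\lesssim\frac wU\sqrt{q_*}.\tag{26}$$
Together these yield $q_*\lesssim q(\psi)+\delta^2q_*$. For small $\delta_0$, therefore,
$$\kappa q_*\lesssim\kappa q(\psi)\le\langle H_K\rangle_0+\kappa\rho.\tag{27}$$

Since $h(1)-h'(1)=h(0)-\int_0^1sh''(s)\,ds$, we have the exact identity
$$\langle\tilde H\rangle_1=\lambda\|C\psi(1)\|^2+\langle K_0\rangle_1+U\langle D\rangle_0-\frac2U\int_0^1s\,\langle[R^\dagger,R]\rangle_s\,ds.$$
By (3), $w\le\delta\kappa$, $w^2/U\le\delta^2\kappa$ and $\lambda w^2/U^2\le\delta^2\kappa$. Lemma 2, (26) and (27) then give
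$$\Big|\langle\tilde H\rangle_1-\langle H_K\rangle_0+\frac2U\int_0^1s\,\langle X\rangle_s\,ds\Big|\lesssim\delta\big(\langle H_K\rangle_0+\kappa\rho\big).\tag{28}$$

Every unit vector of $\mathcal H_n$ has the form $\psi(1)$. The lower bound in (6) thus follows from (28), Lemma 1 and $X\le x_n$.

For the upper bound, take the trial state of Lemma 1. By (27), $\langle D\rangle_s\lesssim1$. Summing (16) over the eigenspaces of $D$, we find
$$\Big|\frac d{ds}\langle X\rangle_s\Big|\le\frac2U|\langle[X,R]\rangle_s|\lesssim\frac{\ell^{3/2}\sqrt n}U\langle D+2\rangle_s\lesssim\ell\sqrt\rho,$$
where we used $f\ell\lesssim U^2$. Hence $x_n-\langle X\rangle_s\lesssim\ell\sqrt\rho$ for $0\le s\le1$. Since $\rho\ge1/f$,
$$\ell\sqrt\rho\le\rho\sqrt\ell\sqrt{f\ell}\lesssim\rho wU\le\delta\kappa\rho\,U.$$
Inserting this in (28) proves the upper bound. ∎

*Proof of Corollary 1.* For $U_*/2\le U\le2U_*$, the theorem applies with $g=4$ and $\delta=O(\delta_*)$. We have $\varepsilon(\rho)\ge\kappa\rho$ and $x_n\le2\ell n$ for all $n$, while $\varepsilon(1/f)=\frac\kappa f(1+O(1/f))$ and $x_1=2\ell$. Therefore
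$$\min_{n\ge1}\frac{E_n-E_0}{\kappa\rho}=1-\frac{2f\ell}{\kappa U}+O\big(\delta_*+\gamma-1+f^{-1}\big).$$
The term $f^{-1}$ can be dropped, because $\delta_*^2\ge\ell/(2\kappa^2)\ge1/(4f)$ at $U_*$. The derivative of $\log(\kappa U)$ with respect to $\log U$ lies between 1 and 2. The claim now follows from monotonicity in $U$. ∎

In the remaining proofs $t=1$, and $J$ is the matrix with all entries equal to one.

*Proof of Corollary 2.* Let $Q$ be the adjacency matrix of the removed bonds, and take $t_0=-1$. Then $\lambda\varphi\varphi^T+W=J-Q$, with $\lambda=f+O(r)$ and $w\le r$. The equation $\lambda\varphi_i=\sum_j\varphi_j-(Q\varphi)_i$ for the Perron vector gives $\gamma=1+O(r/f)$.

It follows that $W_{ij}=-Q_{ij}+O(r/f)$ and $\ell=\bar\ell+O(r^2/f)$, where $r\le\bar\ell\le2r$. By (7), $U_*=\sqrt{2f\bar\ell}\,[1+O(\sqrt{r/f})]$, and so $\delta_*=O((r/f)^{1/4})$. Corollary 1 applies. A single bond has $\bar\ell=2$. ∎

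*Proof of Corollary 3.* Let $\mathsf A$ be the adjacency matrix and $\varphi$ its Perron vector, with $t_0=0$. Then $\lambda=d(1+o(1))$ and $w=o(d)$.

For regular graphs $\gamma=1$. Otherwise let $\bar\varphi$ be the constant unit vector. The relation $d=\langle\bar\varphi,\mathsf A\bar\varphi\rangle$ gives $\|\varphi-\bar\varphi\|\to0$. Since $p>0$, the identity $\lambda\varphi=\mathsf A\bar\varphi+\mathsf A(\varphi-\bar\varphi)$, read entry by entry, then gives $\gamma\to1$.

With $p_f=d/f$ and $v=p_f(1-p_f)$, we obtain for $i\ne j$
$$W_{ij}^2=v+\mathcal E_{ij},\qquad\mathcal E_{ij}=(1-2p_f)(\mathsf A_{ij}-p_f)+o(p_f\mathsf A_{ij}+p_f^2).$$
Put $\mathcal E_{ii}=0$. The norm and the row sums of $\mathcal E$ are $o(d)$, as they are for $\mathsf A-p_fJ$. On states with $N_1$ singly occupied sites and spin $S$,
$$\sum_{i<j}P_{ij}=\tfrac12\Big[\tfrac{N_1}2\big(\tfrac{N_1}2+1\big)-S(S+1)\Big].\tag{29}$$
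Formula (14) is linear in the weights, so it also bounds the contribution of $\mathcal E$. Hence, uniformly in $n$,
$$x_n=2vn(f-n+1)+o(d)\,n,\qquad\ell=d(1-p+o(1)).$$

For $U=uf$ we have $\kappa/d\to u/(u+p)$ and $\delta=O(w/d)\to0$. The equation $\kappa U=2f\ell$ tends to $u^2=2(1-p)(u+p)$, and Corollary 1 gives (8).

By the theorem, $(E_n-E_0)/d-e(n/f)\to0$ uniformly in $n$, where
$$e(\rho)=\frac{2u\rho}{u+p+\sqrt{(u+p)^2-4pu\rho}}-\frac{2(1-p)}u\,\rho(1-\rho).$$
With $m=1-2\rho$,
$$e'(\rho)=\frac u{\sqrt{u^2+p^2+2pum}}-\frac{2(1-p)m}u.$$
This derivative is strictly increasing in $\rho$ and positive at $\rho=\frac12$. It is negative at $\rho=0$ exactly when $u<u_c$. The unique minimum of $e$ is then given by (9), and the minimizing values of $n/f$ converge to it. ∎

We turn to higher fillings. On the complete graph the ground states for $N>f+1$ are degenerate with respect to the spin, and include ferromagnetic ones [5,7]. This does not persist on the graphs of Corollary 3.

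*Proposition:* For the graphs of Corollary 3, let $U=utf$ and $N=f+k$, with $u>0$ and $k\ge2$ fixed. Then every ground state spin satisfies $S/f\to0$.

*Proof.* Now $V=D+k$. The estimates up to (21) prove Lemma 2 for all vectors with $f-k$ electrons, if $\rho$ is replaced by 1 in $q$ and the constants may depend on $k$. Since $X\le2f\ell$, the derivation of (27) and (28) also holds with $\rho$ replaced by 1.

Write $P_{ij}=\nu_i\nu_j/4-\mathbf S_i\cdot\mathbf S_j$. By (12), the contribution of $\mathcal E$ to $X$ has norm at most $2f\|\mathcal E\|=o(df)$. By (28), (29) and $H_K\ge0$, every state of spin $S$ therefore has energy at least
$$-\frac{2v}U\Big(\frac{f^2}4-S^2\Big)-o(d).$$

Take a state $\chi$ of spin at most $\frac12$, with $k-2$ fixed empty sites and all other sites singly occupied. Put $\psi=A_\uparrow A_\downarrow\chi$. Different pairs of emptied sites give orthogonal contributions to $\psi$, and by (29) some pair has a singlet component. So $\psi\ne0$, and we normalize it.

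This state has spin at most $\frac12$ and satisfies $H_K\psi=0$. By (27), $\langle D\rangle_s=O(1)$. Using $N_1=f-k-2D$ in (29), we see from (28) that $\psi(1)$ has energy $-vf^2/(2U)+o(d)$. A ground state must thus have $vS^2/U=o(d)$, which means $S=o(f)$. ∎

We close with two remarks. First, Corollary 1 shows that the first instability occurs, to leading order, at a single spin flip. It is thus a quantitative counterpart of Mielke's principle [8] for hopping matrices with no degeneracy. Second, our results concern a fixed number of extra electrons and hopping dominated by one extended mode. They do not cover lattices of bounded degree or a positive density of carriers.

**References**

[1] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[2] H. Tasaki, Phys. Rev. B **40**, 9192 (1989); E. Bobrow, K. Stubis and Y. Li, arXiv:1804.02347.

[3] A. Mielke, J. Phys. A **24**, 3311 (1991); Phys. Lett. A **174**, 443 (1993).

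[4] H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992); A. Mielke and H. Tasaki, Commun. Math. Phys. **158**, 341 (1993).

[5] M. Salerno, *Ferromagnetic ground states of the Hubbard model on a complete graph*, arXiv:solv-int/9603008.

[6] P. Pieri, *Ferromagnetism in the Hubbard model with an infinite-range hopping*, arXiv:cond-mat/9605156.

[7] A. Mielke and H. Tasaki, *A note on ferromagnetism in the Hubbard model on the complete graph*, arXiv:cond-mat/9606115.

[8] A. Mielke, *Stability of ferromagnetism in Hubbard models with degenerate single-particle ground states*, arXiv:cond-mat/9910385.

[9] H. Tasaki, J. Stat. Phys. **84**, 535 (1996).

[10] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995).

[11] *Optimal array geometries for kinetic magnetism and Nagaoka polarons*, arXiv:2512.16834.

[12] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967); A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

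[13] Z. Füredi and J. Komlós, Combinatorica **1**, 233 (1981).
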